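\documentclass{article}

\usepackage{amssymb,amsmath}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}

\newenvironment{Pf}{\par\noindent\textbf{Proof.}\ }{\hfill$\blacksquare$\par\medskip}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\codim}{codim}

\newcommand{\CA}{\mathcal C}
\newcommand{\CM}{\mathcal{CM}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bC}{\mathbb C}
\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bB}{\mathbf B}
\newcommand{\br}{\mathbf r}
\newcommand{\ff}{\mathbf f}

\title{The Composition Monoid and the Composition Algebra at $q=0$ of an Arbitrary Quiver}
\author{Claude}
\date{Autonomous unpublished manuscript}

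\begin{document}

\maketitle

\begin{abstract}
Let $Q$ be any finite quiver without loops. We prove Reineke's conjecture that the monoid ring of the composition monoid of $Q$ is a quotient of the generic composition algebra at $q=0$. This was previously known for Dynkin and extended Dynkin quivers. For connected acyclic $Q$ the quotient is proper unless $Q$ is Dynkin.

We also describe, by means of divided difference operators, all equalities and inclusions between the varieties in the monoid, as well as their dimensions. In particular, none of these depends on the ground field.
\end{abstract}

\section{Introduction}

By the theorems of Ringel \cite{Ringel} and Green \cite{Green}, the positive part of a quantum group can be obtained by counting composition series of quiver representations over finite fields. The resulting generic composition algebra $\CA_q(Q)$ is defined over $\bQ[q]$, so it has a specialisation $\CA_0(Q)$ at $q=0$.

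Over an algebraically closed field one may ask instead whether a composition series exists at all. For a word $w$ in the vertices of $Q$, the representations having a composition series of type $w$ form an irreducible variety $\cA_w$. Reineke \cite{Rein2} made these varieties into a monoid $\CM(Q)$, the composition monoid, and showed that its generators satisfy the quantum Serre relations at $q=0$. In general $\CA_0(Q)$ has many further relations. The conjecture arising from \cite{Rein1,Rein2}, as formulated in the introduction of \cite{Wolf}, is that all of them hold in the monoid. In other words, there should be a homomorphism
$$\Phi\colon\CA_0(Q)\longrightarrow\bQ\CM(Q)$$
sending simples to simples.

Hubery \cite{Hub} proved this for the Kronecker quiver by finding presentations of both sides, and he showed that $\Phi$ is not injective there. Wolf \cite{Wolf} then treated all Dynkin and extended Dynkin quivers. He proved that $\Phi$ is an isomorphism for Dynkin quivers and oriented cycles, and that for acyclic extended Dynkin quivers it exists and has a non-zero kernel, for which he gave generators. He also showed that the monoid of an extended Dynkin quiver is independent of the field. Both authors rely on the classification of the indecomposable representations, and as far as we know no wild quiver has been treated.

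In this article we prove the conjecture for every finite quiver without loops, with oriented cycles allowed, and over every algebraically closed field. We compare both sides with a third object, the polynomial representation of the quiver Hecke algebra of Khovanov, Lauda and Rouquier. This representation contains a distinguished vector $1_w$ for each word $w$, and we study the submodule which that vector generates.

Section 2 deals with the algebra. We rescale the canonical basis so that each monomial $u_w$ in the generators is congruent modulo $q$ to a single basis element $b_w$. We then show that $b_w=b_{w'}$ if and only if $1_w$ and $1_{w'}$ generate the same submodule (Theorem \ref{algebra}).

Section 3 deals with the monoid. We show that $\cA_w\subset\cA_{w'}$ if and only if $1_w$ lies in the submodule generated by $1_{w'}$ (Theorem \ref{monoid}). This is a finite test on integer polynomials. It solves the word problem for $\CM(Q)$ and shows that the monoid is independent of the field. The same argument turns Reineke's estimate for the codimension of $\cA_w$ into an exact formula. The idea of detecting subrepresentations by Chern classes is due to Crawley-Boevey \cite{CB}, who used it to extend a theorem of Schofield \cite{Scho} to arbitrary characteristic; see \cite{BVW,Fei} for Schubert positions and for flags. Those papers concern a general point of the whole representation space. We need a general point of $\cA_w$, where the varieties of composition series can have excess dimension.

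In Section 4 the two theorems are combined to give $\Phi$ (Theorem \ref{main}), and we determine the acyclic quivers for which it is injective. We end by discussing some other questions of Reineke, two of which have negative answers.

\section{The Composition Algebra}

Let $Q$ be a finite quiver without loops, with vertex set $I$ and with $a(i,j)$ arrows from $i$ to $j$. We regard $I$ as the basis of $\bZ I$. The Euler form is given by $\langle i,j\rangle=\delta_{ij}-a(i,j)$. A word $w=w_1\cdots w_n$ in the alphabet $I$ has weight $w_1+\cdots+w_n\in\bN I$, and we set
$$c(w):=\sum_{r<s}\langle w_r,w_s\rangle.$$

\begin{Thm}[Ringel, Green, Lusztig \cite{Ringel,Green,Lus}]\label{RGL}
Let $\CA'_q(Q)$ be the $\bQ(q)$-algebra with generators $u_i$ for $i\in I$ and relations
$$\sum_{r=0}^{N}(-1)^r q^{(r-a)(r-a-1)/2}\binom{N}{r}_{\!q}\,u_i^{N-r}u_ju_i^r=0\qquad(i\neq j),$$
where $a=a(j,i)$, $N=1+a(i,j)+a(j,i)$ and $\binom Nr_q$ is the Gaussian polynomial. Let $\CA_q(Q)$ be its $\bQ[q]$-subalgebra generated by the $u_i$.

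A non-commutative polynomial in the $u_i$ over $\bQ[q]$ vanishes in $\CA_q(Q)$ if and only if, for every finite field $\mathbb F$, it vanishes in the Hall algebra of $Q$ over $\mathbb F$ on substituting $|\mathbb F|$ for $q$ and the simple representation at $i$ for $u_i$.
\end{Thm}

We write $u_w:=u_{w_1}\cdots u_{w_n}$ and $\CA_0(Q):=\CA_q(Q)/q\CA_q(Q)$. These algebras are graded by weight, and each graded piece of $\CA_q(Q)$ is a free $\bQ[q]$-module of finite rank.

Let $\ff$ be Lusztig's $\bQ(v)$-algebra, with generators $\theta_i$ and the usual quantum Serre relations for the Cartan matrix $(\langle i,j\rangle+\langle j,i\rangle)$. Put $q=v^2$. The relations of Theorem \ref{RGL} arise from those of $\ff$ through the twisted product
$$y\cdot z:=v^{-\langle\alpha,\beta\rangle}yz\qquad(y\in\ff_\alpha,\ z\in\ff_\beta).$$
We therefore identify $\bQ(v)\otimes_{\bQ(q)}\CA'_q(Q)$ with $(\ff,\cdot)$, so that
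$$u_w=v^{-c(w)}\theta_{w_1}\cdots\theta_{w_n}.$$

Fix $\alpha\in\bN I$ and let $n=\sum_i\alpha_i$. Consider the space
$$\Pol_\alpha:=\bigoplus_{w\text{ of weight }\alpha}\bC[x_1,\ldots,x_n]\,1_w,$$
and let $e_w$ be the projection onto the summand indexed by $w$. The transposition $s_r=(r,r+1)$ acts on words and on polynomials. For $1\leq r<n$ define
$$\tau_r(f1_w):=\begin{cases}\dfrac{s_r(f)-f}{x_r-x_{r+1}}\,1_w&\text{if }w_r=w_{r+1},\\[2ex]
(x_r-x_{r+1})^{a(w_{r+1},w_r)}\,s_r(f)\,1_{s_rw}&\text{if }w_r\neq w_{r+1}.\end{cases}$$
For a sequence $\br=(r_1,\ldots,r_l)$, possibly empty, put $\tau_\br:=\tau_{r_1}\cdots\tau_{r_l}$. We call $\br$ reduced if $s_{r_1}\cdots s_{r_l}$ is a reduced expression in the symmetric group.

Let $H_\alpha$ be the algebra of operators generated by the $e_w$, the $\tau_r$ and the multiplications by the $x_r$. We grade $\Pol_\alpha$ by placing $f1_w$ in degree $2d+c(w)$ when $f$ is a form of degree $d$. Then $e_w$, $x_r$ and $\tau_re_w$ have degrees $0$, $2$ and $-\langle w_r,w_{r+1}\rangle-\langle w_{r+1},w_r\rangle$ respectively. By a projective we shall mean a finitely generated graded projective left $H_\alpha$-module. The shift $vP$ of a projective $P$ is given by $(vP)_d=P_{d+1}$.

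\begin{Thm}[Khovanov--Lauda, Rouquier]\label{KLR}
\leavevmode
\begin{enumerate}
\item[1)] $H_\alpha$ is the quiver Hecke algebra with parameters $(x-y)^{a(i,j)}(y-x)^{a(j,i)}$ for $i\neq j$. It is spanned by the operators $f\tau_\br e_w$ with $f$ a polynomial and $\br$ reduced. In particular its graded pieces are finite dimensional.
\item[2)] Let $K$ be the sum over all $\alpha$ of the split Grothendieck groups of projectives. It is a free $\bZ[v,v^{-1}]$-module on the indecomposable projectives, taken up to shift, and it is an algebra under induction. There is an algebra isomorphism $\ff\cong\bQ(v)\otimes K$ sending $\theta_{w_1}\cdots\theta_{w_n}$ to $[H_\alpha e_w]$.
\end{enumerate}
\end{Thm}

Part 1) combines the basis theorem with the faithfulness of the polynomial representation \cite[\S3.2]{Rou1}. For part 2) see \cite{KL1,KL2}, or \cite[\S3]{Bru} for these parameters. By \cite{VV,Rou2} the indecomposable projectives correspond, up to powers of $v$, to the canonical basis. We use this last fact only to name the basis.

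N.B. Some authors let $v$ act by the opposite shift. Part 2) holds with either convention, since the relations of $\ff$ are invariant under $v\mapsto v^{-1}$.

Thus $u_w$ is the class of the projective $P_w:=v^{-c(w)}H_\alpha e_w$. For any projective $P$ we set
$$\chi(P):=\sum_{d\in\bZ}\dim\Hom_{H_\alpha}(P,\Pol_\alpha)_d\;v^d,$$
where the subscript denotes homomorphisms raising degrees by $d$. This is a Laurent series with coefficients in $\bN$, and $\chi(vP)=v\chi(P)$. Hence $\chi$ extends to a $\bQ(v)$-linear map $\ff\to\bQ((v))$. Since $\Hom(H_\alpha e_w,\Pol_\alpha)=e_w\Pol_\alpha$, we have
\begin{equation}\label{chi}
\chi(u_w)=(1-q)^{-n}.
\end{equation}
The $u_w$ span $\ff$, so $\chi$ is multiplicative for the twisted product.

An indecomposable projective is a shift of $H_\alpha e$ for some non-zero idempotent $e$ of degree zero, and $e\Pol_\alpha\neq0$. It therefore has exactly one shift for which $\chi$ is a power series with non-zero constant term. Let $\bB$ be the set of classes of the indecomposable projectives normalised in this way. It is a basis of $\ff$, and we define
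$$\cL:=\bigoplus_{b\in\bB}\bQ[q]\,b.$$

\begin{Lem}\label{lattice}
We have $\chi(b)\in\bN[[q]]$ for all $b\in\bB$. The monomials $u_w$ and the products $b\cdot b'$ of elements of $\bB$ are $\bN[q]$-linear combinations of $\bB$. In particular $\cL$ is a $\bQ[q]$-algebra containing $\CA_q(Q)$.
\end{Lem}

\begin{Pf}
Let $P$ be a projective with $\chi(P)\in\bN[[q]]$, and suppose that it has a summand of class $v^db$ with $b\in\bB$. No cancellation can occur between the values of $\chi$ on the summands of $P$, so $v^d\chi(b)\in\bN[[q]]$. The lowest power of $v$ in this series is $v^d$. Hence $d$ is even and non-negative, and $\chi(b)\in\bN[[q]]$.

By (\ref{chi}) this applies to $P_w$. Every indecomposable projective is, up to shift, a summand of some $P_w$, so $\chi(b)\in\bN[[q]]$ for all $b$. Finally $b\cdot b'$ is the class of a projective and $\chi(b\cdot b')=\chi(b)\chi(b')$, so the first paragraph applies to it too.
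\end{Pf}

For words $w$ and $w'$ of the same weight we write $w\preceq w'$ if
\begin{equation}\label{order}
\tau_\br1_{w'}\text{ is a non-zero scalar multiple of }1_w\text{ for some reduced }\br.
\end{equation}
We write $w\sim w'$ if both $w\preceq w'$ and $w'\preceq w$. There are only finitely many reduced sequences, so these relations can be decided by a finite calculation.

\begin{Lem}\label{cyclic}
We have $w\preceq w'$ if and only if $1_w\in H_\alpha1_{w'}$.
\end{Lem}

\begin{Pf}
If $1_w\in H_\alpha1_{w'}$, then by Theorem \ref{KLR} we can write $1_w=\sum_\br f_\br\,e_w\tau_\br1_{w'}$, where the $\br$ are reduced and the $f_\br$ are polynomials. Each $e_w\tau_\br1_{w'}$ is a homogeneous polynomial times $1_w$. On comparing constant terms we see that one of these polynomials is a non-zero constant. The converse is clear.
\end{Pf}

\begin{Thm}\label{algebra}
For every word $w$ there is a unique $b_w\in\bB$ such that
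$$u_w\equiv b_w\pmod{q\cL}.$$
Moreover $b_w=b_{w'}$ if and only if $w\sim w'$.
\end{Thm}

\begin{Pf}
Write $u_w=\sum_bm_b(q)\,b$ with $m_b\in\bN[q]$. Applying $\chi$ and taking constant terms gives
$$1=\sum_bm_b(0)\,\chi(b)(0).$$
Each $\chi(b)(0)$ is a positive integer. Hence $m_b(0)\neq0$ for exactly one element $b=b_w$, and for this element $m_b(0)=\chi(b)(0)=1$. This proves the first statement.

Accordingly $P_w=T_w\oplus T'$, where $T_w$ has class $b_w$. The homomorphisms of degree zero from $T_w$ to $\Pol_\alpha$ form a one-dimensional space, and there is no non-zero one from $T'$. Now the homomorphism $\varepsilon_w\colon P_w\to\Pol_\alpha$ with $e_w\mapsto1_w$ has degree zero and image $H_\alpha1_w$. It must vanish on $T'$. Therefore $H_\alpha1_w$ is the image of every non-zero homomorphism $T_w\to\Pol_\alpha$ of degree zero, and so it is determined by $b_w$. By Lemma \ref{cyclic}, $b_w=b_{w'}$ implies $w\sim w'$.

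Conversely, suppose that $w\sim w'$. Then $\varepsilon_w$ and $\varepsilon_{w'}$ map $T_w$ and $T_{w'}$ onto the same non-zero graded module. By projectivity there are maps $\phi\colon T_w\to T_{w'}$ and $\psi\colon T_{w'}\to T_w$ of degree zero with $\varepsilon_{w'}\phi=\varepsilon_w$ and $\varepsilon_w\psi=\varepsilon_{w'}$. Since $\varepsilon_w\psi\phi=\varepsilon_w$ on $T_w$, the map $\psi\phi$ is not nilpotent. The degree zero endomorphisms of $T_w$ form a finite dimensional local algebra, so $\psi\phi$ is invertible. Thus $T_w$ is a summand of the indecomposable module $T_{w'}$, and $b_w=b_{w'}$.
\end{Pf}

\section{The Composition Monoid}

Let $k$ be an algebraically closed field of any characteristic. Fix $\alpha$ and $n$ as before, let $V=\bigoplus_iV_i$ with $V_i=k^{\alpha_i}$, and let $\Rep(\alpha)$ be the vector space of representations of $Q$ on $V$. The group $\GL(\alpha)=\prod_i\GL(V_i)$ acts on it.

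By a flag we mean a complete flag $V=F_0\supset F_1\supset\cdots\supset F_n=0$. It is graded if all the $F_r$ are $I$-graded subspaces. Its type is then the word $w$ such that $F_{r-1}/F_r$ lies at the vertex $w_r$. The graded flags of type $w$ form a projective variety $\Fl_w$, homogeneous under $\GL(\alpha)$.

For a graded flag $F$, let $E(F)\subset\Rep(\alpha)$ be the linear subspace of those $X$ for which all the $F_r$ are subrepresentations. Set
$$\Fl_w(X):=\{F\in\Fl_w:X\in E(F)\},\qquad\cA_w:=\{X:\Fl_w(X)\neq\emptyset\}.$$
The pairs $(X,F)$ with $X\in E(F)$ form a vector bundle over $\Fl_w$, whose projection to $\Rep(\alpha)$ is proper with image $\cA_w$. So $\cA_w$ is closed and irreducible, and $\cA_w=\GL(\alpha)\cdot E(F)$ for any $F\in\Fl_w$.

Following \cite{Rein2}, let $\cA\ast\mathcal B$ denote the set of representations which have a subrepresentation in $\mathcal B$ with quotient in $\cA$. Then $\cA_w\ast\cA_{w'}=\cA_{ww'}$, and the composition monoid $\CM(Q)$ is the set of all the $\cA_w$ with this product.

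We shall pass from one composition series to another by changing one subspace at a time. A gallery of type $\br=(r_1,\ldots,r_l)$ and length $l$ is a sequence of flags $F^0,\ldots,F^l$ with $F^{t-1}_r=F^t_r$ whenever $r\neq r_t$. It is strict if $F^{t-1}\neq F^t$ for all $t$. The distance between two flags is the least length of a gallery joining them, and a gallery of this length is called minimal. We need the following standard properties of the building of $\GL(V)$; see \cite[Chapters 4 and 5]{AB}.
\begin{itemize}
\item A gallery is minimal if and only if it is strict and its type is reduced. A minimal gallery is determined by its type and its two ends.
\item Suppose that both ends of a minimal gallery consist of coordinate subspaces for some basis of $V$. Then so do all its flags. Each flag is thus given by the final segments of an ordering of the basis. Step $t$ exchanges the vectors in positions $r_t$ and $r_t+1$, and no pair of vectors is exchanged twice.
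\end{itemize}
Also, the flags at distance at most $l$ from a given flag form a closed set, being a union of Schubert varieties.

Given $w$ and an arbitrary sequence $\br$, put $w^0:=w$ and $w^t:=s_{r_t}w^{t-1}$. Let $i_t$ and $j_t$ be the letters of $w^{t-1}$ in positions $r_t$ and $r_t+1$, and set
$$d_t:=\langle i_1,j_1\rangle+\cdots+\langle i_t,j_t\rangle.$$

\begin{Lem}\label{gallery}
Let $F^0,\ldots,F^l$ be a minimal gallery of type $\br$, with $F^0\in\Fl_w$ and $F^l$ graded. Then $F^t\in\Fl_{w^t}$ for all $t$, and
$$\bigcap_{t=0}^lE(F^t)=E(F^0)\cap E(F^l).$$
This subspace has codimension $\sum_{t=1}^la(i_t,j_t)$ in $E(F^0)$.
\end{Lem}

\begin{Pf}
Choose in each $V_i$ a basis adapted to the two flags induced by $F^0$ and $F^l$. Together these form a homogeneous basis of $V$, and each $F^t$ corresponds to an ordering of it. This gives the first claim.

The space $E(F^t)$ is defined by the vanishing of all matrix entries, for all arrows, which lead from a basis vector to an earlier one in the $t$-th ordering. No pair is exchanged twice. So if one vector precedes another in the $t$-th ordering, then it does so in the first or in the last ordering, and the displayed equality follows. Step $t$ imposes the vanishing of $a(i_t,j_t)$ entries. These entries are unconstrained in $E(F^0)$, and they are different for different steps.
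\end{Pf}

Now fix $w$ and $F^0\in\Fl_w$, and write $E=E(F^0)$. For $X\in E$ and any sequence $\br$, let $Z_t=Z_t(X)$ be the set of galleries $F^0,\ldots,F^t$ of type $(r_1,\ldots,r_t)$ such that $F^p\in\Fl_{w^p}(X)$ for all $p\leq t$. Let $\pi_t\colon Z_t\to\Fl_{w^t}(X)$ send a gallery to its last flag. We let $x_r$ act on the Chow group $A_*(Z_t)$ as the first Chern class of the dual of the line bundle $F^t_{r-1}/F^t_r$, and likewise on the Chow group of $\Fl_{w^t}(X)$.

We construct $Z_t$ inductively as a projective scheme, together with a class $z_t\in A_{d_t}(Z_t)$. The scheme $Z_0$ is a point, and $z_0$ is its class. For the inductive step write $r=r_t$ and $F=F^{t-1}$, and let $\rho\colon Z_t\to Z_{t-1}$ forget the last flag.
\begin{enumerate}
\item[a)] Suppose that $i_t=j_t$. As $Q$ has no loops, every line in $F_{r-1}/F_{r+1}$ is a subrepresentation. So $\rho$ is the $\mathbb P^1$-bundle of lines in $F_{r-1}/F_{r+1}$. We set $z_t:=\rho^*z_{t-1}$.
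\item[b)] Suppose that $i_t\neq j_t$. Then $F_{r-1}/F_{r+1}$ has just two graded lines, so there is only one candidate for $F^t$. It consists of subrepresentations if and only if all arrows $i_t\to j_t$ act as zero on $F_{r-1}/F_{r+1}$. So $\rho$ is the inclusion of the zero scheme of a section of the vector bundle
$$\mathcal Hom(F_{r-1}/F_r,\,F_r/F_{r+1})^{\oplus a(i_t,j_t)}.$$
We let $z_t$ be the image of $z_{t-1}$ under the refined Gysin map of this section. This map sends the class of a subvariety to the localised top Chern class of the restricted section \cite[\S\S6.2, 14.1]{Ful}.
\end{enumerate}
Both operations commute with restriction to open subsets.

The $Z_t$ are closed subschemes of Bott--Samelson varieties, and the next lemma is a form of Demazure's calculation \cite{Dem}. The corresponding description of the $\tau_r$ in equivariant homology over $\bC$ is due to Varagnolo--Vasserot \cite{VV} and Rouquier \cite{Rou2}. We write $\int$ for the degree of the zero-dimensional part of a class, extended $\bC$-linearly.

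\begin{Lem}\label{integral}
For every $X\in E$ and every polynomial $f$, the number $\int_{Z_t}f\cap z_t$ equals $g(0)$, where $\tau_{r_1}\cdots\tau_{r_t}(f1_{w^t})=g1_w$.
\end{Lem}

\begin{Pf}
This is clear for $t=0$. Write $r=r_t$ and $\tau_r(f1_{w^t})=f'1_{w^{t-1}}$. By induction it suffices to show that $\rho_*(f\cap z_t)=f'\cap z_{t-1}$.

In case a) write $f=f_0+x_{r+1}f_1$ with $f_0$ and $f_1$ invariant under $s_r$, so that $f'=f_1$. An $s_r$-invariant polynomial acts through the Chern classes of $F_{r-1}/F_{r+1}$ and of the remaining line bundles, all of which are pulled back from $Z_{t-1}$. Moreover $x_{r+1}=c_1(\mathcal O(1))$. The claim follows from the projection formula, since $\rho_*\rho^*z=0$ and $\rho_*(c_1(\mathcal O(1))\cap\rho^*z)=z$ for every class $z$.

In case b) the $r$-th and $(r+1)$-st line bundles are exchanged, so $\rho_*(f\cap z_t)=s_r(f)\cap\rho_*z_t$. The class $\rho_*z_t$ is obtained from $z_{t-1}$ by applying the top Chern class of the bundle in b), which is $(x_r-x_{r+1})^{a(i_t,j_t)}$. Since $w^t$ has the letters $j_t$ and $i_t$ in positions $r$ and $r+1$, this agrees with the definition of $\tau_r$.
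\end{Pf}

The scheme $Z_t$ may have dimension greater than $d_t$, even for general $X$. This does not happen on the open subscheme $Z_t^\circ\subset Z_t$ of strict galleries, provided that $\br$ is reduced.

\begin{Lem}\label{positive}
There is a dense open subset $U\subset E$ such that the following holds for all $X\in U$, all reduced $\br$ and all $t$. Every irreducible component $C$ of $Z_t^\circ(X)$ has dimension $d_t$, and the restriction of $z_t$ to $Z^\circ_t(X)$ is $\sum_Cm_C[C]$ with all $m_C>0$.
\end{Lem}

N.B. We allow $Z_t^\circ(X)$ to be empty, and we set $\dim\emptyset=-\infty$.

\begin{Pf}
Fix $\br$ and $t$. The variety $Z_t^\circ(0)$, associated with the point $0\in E$, is an iterated affine line bundle. Its dimension is the number of $p\leq t$ with $i_p=j_p$. Consider the closed subset
$$\{(X,\gamma)\in E\times Z_t^\circ(0):\gamma\in Z_t^\circ(X)\}.$$
By Lemma \ref{gallery}, its fibre over each $\gamma$ is a linear subspace of $E$ of codimension $\sum_{p\leq t}a(i_p,j_p)$. It therefore has dimension $\dim E+d_t$. By Chevalley's theorem on fibre dimensions, $\dim Z_t^\circ(X)\leq d_t$ for $X$ in a dense open subset of $E$. Let $U$ be the intersection of these subsets over the finitely many choices of $\br$ and $t$.

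For $X\in U$ we use induction on $t$, the case $t=0$ being trivial. In case a), $Z_t^\circ$ is the complement of a section in a $\mathbb P^1$-bundle over $Z_{t-1}^\circ$, and both assertions are preserved by pulling back. In case b), $Z_t^\circ$ is the zero scheme in $Z_{t-1}^\circ$ of a section of a bundle of rank $d_{t-1}-d_t$. On each component of $Z_{t-1}^\circ$ the zero locus has dimension at most $d_t$. By \cite[Proposition 14.1]{Ful} it is then empty or of pure dimension $d_t$, and the localised top Chern class is a positive cycle whose support is the whole zero locus. Summing over the components completes the induction.
\end{Pf}

Put $h:=x_1+2x_2+\cdots+nx_n$. On any $\Fl_{w'}$ this is the first Chern class of $\bigotimes_{r=0}^{n-1}\det F_r^*$, which is very ample by the Pl\"ucker and Segre embeddings. For words $w$ and $w'$ of weight $\alpha$ define
$$d(w,w'):=\max\{d\geq0:\tau_\br(h^d1_{w'})\in\bC^\times1_w\text{ for some reduced }\br\},$$
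with $\max\emptyset=-\infty$. By homogeneity each $\br$ contributes at most one value of $d$. This number is thus obtained by a finite calculation which does not involve $k$.

\begin{Prop}\label{fibre}
We have $\displaystyle\min_{X\in\cA_w}\dim\Fl_{w'}(X)=d(w,w')$.
\end{Prop}

\begin{Pf}
Since $\cA_w=\GL(\alpha)\cdot E$, we may take the minimum over $X\in E$.

Suppose that $\tau_\br(h^d1_{w'})\in\bC^\times1_w$, where $\br$ has length $l$. Then $w^l=w'$. For every $X\in E$, Lemma \ref{integral} and the projection formula give
$$\int_{\Fl_{w'}(X)}h^d\cap\pi_{l*}z_l\neq0.$$
Hence $A_d(\Fl_{w'}(X))\neq0$, and so $\dim\Fl_{w'}(X)\geq d$. Thus the minimum is at least $d(w,w')$.

For the other inequality take $X\in U$ and set $d:=\dim\Fl_{w'}(X)$. We must show that $d\leq d(w,w')$, and we may assume that $d\geq0$. Let $Y_t\subset\Fl_{w'}(X)$ be the closed subset of flags at distance at most $t$ from $F^0$, with $Y_{-1}=\emptyset$. Choose $l$ minimal such that $\dim Y_l=d$. Then $\dim Y_{l-1}<d$, and $Y_l\setminus Y_{l-1}$ has dimension $d$.

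By Lemma \ref{gallery}, a minimal gallery from $F^0$ to a point of $\Fl_{w'}(X)$ consists of composition series of $X$. So $Y_l\setminus Y_{l-1}$ is the union of the sets $\pi_l(Z_l^\circ)$, taken over the finitely many reduced $\br$ of length $l$ with $w^l=w'$. Fix an $\br$ for which this set has dimension $d$. The map $\pi_l$ is injective on $Z_l^\circ$, because a minimal gallery is determined by its type and its ends. Hence $\dim Z_l^\circ=d$, and Lemma \ref{positive} gives $d_l=d$.

By the same lemma and the localisation sequence \cite[Proposition 1.8]{Ful},
$$z_l=\sum_Cm_C[\overline C]+z',$$
where $C$ runs through the components of $Z_l^\circ$, all $m_C$ are positive, and $z'$ comes from $A_d(Z_l\setminus Z_l^\circ)$. A gallery which is not strict can be shortened, so $\pi_l$ maps $Z_l\setminus Z_l^\circ$ into $Y_{l-1}$. Since $A_d(Y_{l-1})=0$, we get $\pi_{l*}z'=0$. On the other hand, each $\pi_l(\overline C)$ has dimension $d$. So $\pi_{l*}z_l$ is the class of a non-zero effective $d$-cycle. As $h$ is ample,
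$$\int_{Z_l}h^d\cap z_l>0.$$
By Lemma \ref{integral}, $\tau_\br(h^d1_{w'})=g1_w$ with $g(0)>0$. The polynomial $g$ is homogeneous, hence constant. Therefore $d\leq d(w,w')$.
\end{Pf}

Reineke \cite[\S3]{Rein2} proved in characteristic zero, for acyclic $Q$, that the codimension of $\cA_w$ is at least $-\sum_{r<s}\langle w_s,w_r\rangle$, and he asked for words where equality holds. We can now give the difference in all cases.

\begin{Cor}\label{codim}
The codimension of $\cA_w$ in $\Rep(\alpha)$ is
$$\codim\cA_w=d(w,w)-\sum_{r<s}\langle w_s,w_r\rangle.$$
\end{Cor}

\begin{Pf}
The dimension of $\Fl_w$ is the number of pairs $r<s$ with $w_r=w_s$, and $E$ has codimension $\sum_{r<s}a(w_s,w_r)$. So the irreducible variety of pairs $(X,F)$ with $F\in\Fl_w(X)$ has dimension $\dim\Rep(\alpha)+\sum_{r<s}\langle w_s,w_r\rangle$. It maps onto $\cA_w$. The general fibre has the least dimension of any fibre, and this is $d(w,w)$ by Proposition \ref{fibre}.
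\end{Pf}

\begin{Thm}\label{monoid}
For words $w$ and $w'$ of the same weight,
$$\cA_w\subset\cA_{w'}\quad\text{if and only if}\quad w\preceq w'.$$
Hence $\CM(Q)$ is the quotient of the free monoid on $I$ by the relation $\sim$, and its word problem is decidable. The monoid, its ordering by inclusion and the dimensions of its elements are the same for all algebraically closed fields.
\end{Thm}

\begin{Pf}
By Proposition \ref{fibre}, the inclusion holds if and only if $d(w,w')\geq0$. If $w\preceq w'$, then $d(w,w')\geq0$ by definition. If $d(w,w')\geq0$, then $1_w\in H_\alpha1_{w'}$, so $w\preceq w'$ by Lemma \ref{cyclic}. The remaining statements follow because neither (\ref{order}) nor the formula of Corollary \ref{codim} involves $k$.
\end{Pf}

For example, for the Kronecker quiver $i\rightrightarrows j$ we find
$$\tau_21_{iijj}=1_{ijij}\quad\text{and}\quad\tau_1\tau_3\tau_21_{ijij}=\tau_1\tau_3\big((x_2-x_3)^21_{iijj}\big)=2\cdot1_{iijj}.$$
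This is the relation $(ij)^2=i^2j^2$ of \cite{Hub}. The factor $2$ counts the subrepresentations of dimension vector $(1,1)$ in a general representation of dimension vector $(2,2)$.

\section{Concluding Remarks}

The same relation $\sim$ appears in Theorems \ref{algebra} and \ref{monoid}, and Reineke's conjecture follows.

\begin{Thm}\label{main}
Let $Q$ be a finite quiver without loops, and form $\CM(Q)$ over any algebraically closed field.
\begin{enumerate}
\item[1)] The rule $\cA_w\mapsto b_w$ is a well-defined injection of $\CM(Q)$ into the rescaled canonical basis $\bB$. It identifies $\bQ\CM(Q)$ with the subalgebra of $\cL/q\cL$ generated by the $u_i$.
\item[2)] There is a surjective algebra homomorphism
$$\Phi\colon\CA_0(Q)\longrightarrow\bQ\CM(Q),\qquad u_w\mapsto\cA_w.$$
\item[3)] The kernel of $\Phi$ is $(\CA_q(Q)\cap q\cL)/q\CA_q(Q)$. It is spanned by the differences $u_w-u_{w'}$ with $w\sim w'$.
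\end{enumerate}
\end{Thm}

\begin{Pf}
By Theorems \ref{algebra} and \ref{monoid}, we have $\cA_w=\cA_{w'}$ if and only if $b_w=b_{w'}$. Since $\bB$ gives a basis of $\cL/q\cL$, we obtain an injective linear map $\bQ\CM(Q)\to\cL/q\cL$ which sends $\cA_w$ to the class of $u_w$. It is multiplicative because $\cA_w\ast\cA_{w'}=\cA_{ww'}$ and $u_w\cdot u_{w'}=u_{ww'}$. This proves 1).

The inclusion of Lemma \ref{lattice} induces a homomorphism $\CA_0(Q)\to\cL/q\cL$ with the same image. This gives $\Phi$ and the first description of its kernel. Finally, a linear combination of monomials lies in the kernel exactly when its coefficients sum to zero over each $\sim$-class.
\end{Pf}

\begin{Cor}\label{Dynkin}
Let $Q$ be connected and acyclic. Then $\Phi$ is an isomorphism if and only if $Q$ is a Dynkin quiver.
\end{Cor}

\begin{Pf}
By \cite{Wolf}, $\Phi$ is injective for Dynkin quivers and is not injective for acyclic extended Dynkin quivers. In a weight supported on a full subquiver, both sides agree with those for the subquiver. So if $Q$ is not Dynkin, it suffices to find a full subquiver for which $\Phi$ is not injective.

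If $Q$ has no multiple arrows, then it has a full extended Dynkin subquiver. Indeed, we take a shortest cycle in the underlying graph if there is one, and an extended Dynkin subtree otherwise.

There remains the quiver with $m\geq2$ arrows $i\to j$. Let $(X_1,\ldots,X_m)$ be a representation of dimension vector $(2,m)$. The binary form $\det(X_1y,\ldots,X_my)$ vanishes at some $y\neq0$, so there is a subrepresentation of dimension vector $(1,m-1)$. Thus the distinct words $ijij^{m-1}$ and $i^2j^m$ both give the whole representation space. The relations in Theorem \ref{RGL} have weights $(m+1,1)$ and $(1,m+1)$, so the monomials of weight $(2,m)$ form a $\bQ[q]$-basis of that graded piece of $\CA_q(Q)$. Hence $u_{ijij^{m-1}}-u_{i^2j^m}$ is a non-zero element of the kernel.
\end{Pf}

For acyclic $Q$, number the vertices so that all arrows go from smaller to larger numbers, and let $(\alpha)$ be the weakly increasing word of weight $\alpha$. Then $\cA_{(\alpha)}=\Rep(\alpha)$. In the tame case the kernel of $\Phi$ is generated by elements of the shape $u_{(\alpha)}^s-u_{(s\alpha)}$ \cite{Hub,Wolf}. This fails for the quiver with three arrows $i\to j$. There the kernel is non-zero in weight $(2,3)$, but the only non-zero element of this shape with weight at most $(2,3)$ is $u_{ijij}-u_{iijj}$. It is not in the kernel, since $\codim\cA_{ijij}\geq1$ by Corollary \ref{codim}.

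We turn to the questions in \cite{Rein2}. The four at the end of that paper were answered for the Kronecker quiver in \cite[\S4]{Hub}, and we take them in the form used there.

The first asks whether the valid relations of the form $\Rep(\alpha)\ast\Rep(\beta)=\Rep(\alpha+\beta)$ suffice to define the monoid. In general they do not. Take the quiver with arrows $1\to2$, $2\to3$ and $1\to3$. A representation with $V_1=V_3=k$ consists of a vector $y\in V_2$, a linear form $\phi$ on $V_2$ and a scalar $\lambda$. It has a composition series of type $2^a\,1\,3\,2^b$ if and only if there is a subspace $W\subset V_2$ of dimension $b$ with $y\in W\subset\ker\phi$. For $a,b\geq1$ this just says that $\phi(y)=0$. Hence
$$\cA_{22132}=\cA_{21322}.$$
This equality is a degenerate Serre relation inside the tube of rank two, so it belongs to the tame theory of \cite{Wolf}. However, no relation of the stated form can alter the word $22132$. Such a relation replaces a block of consecutive letters whose variety is a whole representation space. A block containing $21$ or $32$ forces one of the conditions $y=0$, $\phi=0$ or $\phi(y)=0$. The other blocks are $22$, $13$ and single letters, and each of these is the only word for its variety.

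The same quiver settles the question on inclusions in \cite[\S3]{Rein2}. Replacing a block $ij$ by $ji$, where $i<j$, can only make the variety smaller. Reineke asked whether every inclusion arises from a sequence of such moves, once the two words are suitably chosen. In dimension vector $(1,2,1)$ we have
$$\cA_{2213}=\{y=0\}\subset\{\phi(y)=0\}=\cA_{2132}.$$
In a word for either variety, $1$ must precede $3$, since $\lambda$ is unconstrained. No $2$ can stand between them, since otherwise $\phi(y)$ could be non-zero. The only other word with these properties is $1322$, which gives $\{\phi=0\}$. So each of our two varieties has just one word. The moves never carry a $2$ to the left past a $3$, so they do not lead from $2132$ to $2213$. The answer is thus negative, and Theorem \ref{monoid} provides a replacement for the proposed criterion.

The fourth question concerns lifting elements of the monoid to the composition algebra. Choose one word $w$ for each element of $\CM(Q)$, in any way. By Theorem \ref{main} the corresponding monomials $u_w$ are linearly independent in $\CA_0(Q)$. They are then also linearly independent in $\CA_q(Q)$, as one sees by dividing a relation by a suitable power of $q$. For connected acyclic $Q$ they form a basis of $\CA_0(Q)$ precisely in the Dynkin case.

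The second and third questions, on minimal relations and on a normal form in terms of Schur roots, are not settled here for wild quivers: Theorem \ref{monoid} lists all relations and does not select a minimal set. We have also not determined when $\Phi$ is injective for quivers with oriented cycles. The proof of Corollary \ref{Dynkin} shows that every connected acyclic full subquiver must then be Dynkin, and we do not know whether this is sufficient.

\end{document}
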